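\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}

\begin{document}

\title[Separate extension and a Morera condition]{Separate holomorphic extension and a Morera condition on Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be any bounded complete Reinhardt domain, and let $p\in\C^n$ have no zero coordinate. We show that a continuous function on $\p D$ extends holomorphically to $D$ if it extends in each variable separately and infinitely many of its moments vanish on the complex lines through $p$. For smooth data, every $p\neq0$ is allowed. The conditions on $p$ and on the moments are sharp. For real analytic data, the result holds on balanced domains, in suitable orthonormal coordinates.
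\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

Hartogs' theorem allows one to check holomorphy one variable at a time. Its boundary counterpart asks whether a function that extends holomorphically from the boundary of a domain into every coordinate slice must extend to the domain. Lawrence \cite{L} showed that this is so for suitable perturbations of the unit ball $\B^2$. On the ball, and on every strictly convex Reinhardt domain, $|z_1|^2$ is a counterexample, and one has to test on further lines.

By a theorem of Stout \cite{S}, the family of all complex lines is enough. On the ball much less is needed. The lines through two points of the closed ball test real analytic functions (Agranovsky \cite{A}) and smooth functions (Globevnik \cite{G1}, who also treats exterior points). For continuous functions on $\p\B^2$ one uses three non-collinear points. Baracco \cite{B} dealt with interior points, Globevnik \cite{G2} with triples having a joining line that meets the ball, and Baracco and Pinton \cite{BP} with a tangent joining line. On Reinhardt domains, Kytmanov and Myslivets \cite{KM} studied the lines through finitely many interior points. Globevnik and Stout \cite{GS} replaced extendibility by Morera conditions, for much larger families of lines.

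Our starting point is a theorem of Baracco and Fassina \cite{BF}: a real analytic function on $\p\B^2$ extends to $\B^2$ if it extends along the horizontal lines, the vertical lines, and the lines through one point $p\notin\overline{\B^2}$. We replace the ball by an arbitrary bounded complete Reinhardt domain in $\C^n$, $n\ge2$. We also replace extension along the lines through $p$ by the vanishing of an infinite set of moments, however sparse, and we determine for which $p$ continuity of the function is enough.

A domain $D$ is \emph{complete Reinhardt} if it is mapped into itself when the coordinates are multiplied by any numbers of modulus at most one. It is \emph{balanced} if this holds when all the multipliers are equal. Its \emph{gauge} is $N(z)=\inf\{t>0: z/t\in D\}$. A function $f\in C(\p D)$ \emph{extends along} a complex line $L$ if $f|_{L\cap\p D}$ has a continuous extension to $L\cap\overline D$ that is holomorphic in the relative interior of this set. It \emph{extends in each variable separately} if it extends along all lines parallel to the coordinate axes.

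For $p\in\C^n$ and $v\ne0$ put $D_v=\{\tau\in\C:p+\tau v\in D\}$ and
\begin{equation}\label{mom}
\mu_k(v)=\int_{\p D_v}f(p+\tau v)\,\tau^k\,d\tau,\qquad k=0,1,2,\dots
\end{equation}
Our Morera condition is
\begin{equation}\tag{$M_p$}
\text{there are infinitely many $k$ such that $\mu_k(v)=0$ for almost every $v$.}
\end{equation}
In the situations below, \eqref{mom} is defined for almost every $v$, and extension along the lines through $p$ makes all the $\mu_k$ vanish; see Section \ref{s2}.

\begin{theorem}\label{main}
Let $D\subset\C^n$, $n\geq 2$, be a bounded complete Reinhardt domain, and let $p\in\C^n$. Let $f\in C(\p D)$ extend in each variable separately and satisfy $(M_p)$. Assume that either
\begin{itemize}
\item[(a)] $p_1p_2\cdots p_n\neq0$, or
\item[(b)] $p\neq0$, and $\p D$ and $f$ are of class $C^\infty$ near the circle $\p D\cap\C p$.
\end{itemize}
Then $f$ extends to a function continuous on $\overline D$ and holomorphic in $D$.
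\end{theorem}

In (a) the domain need not be smooth or pseudoconvex, and $p$ may lie inside it, outside it, or on its boundary. Part (b) contains the theorem of \cite{BF}. The hypotheses are sharp on every smooth strictly convex Reinhardt domain (Proposition \ref{sharp}): the point $p=0$ must be excluded, no finite smoothness suffices when a coordinate of $p$ vanishes, and no finite set of moments suffices.

For real analytic data, a single circle of symmetries is enough.

\begin{theorem}\label{bal}
Let $D\subset\C^n$, $n\ge2$, be a bounded balanced domain whose gauge is real analytic on $\C^n\setminus\{0\}$. Assume that, at a point where it meets the $z_1$-axis, $\p D$ is strongly convex and has complex tangent space $\{z_1=0\}$. Let $p\ne0$. If $f$ is real analytic on $\p D$, extends in each variable separately, and satisfies $(M_p)$, then $f$ extends holomorphically to $D$.
\end{theorem}

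The assumption on the $z_1$-axis can always be met by a unitary change of coordinates: let that axis pass through a point of $\p D$ farthest from the origin. Without symmetry the statement fails, even arbitrarily close to the ball (Remark \ref{unstable}).

We do not use the lifts of stationary discs on which \cite{BF} is based. As in \cite{A,G1}, we expand $f$ in a Fourier series under a group of rotations. Our rotations move $p$, so the terms of the series do not inherit $(M_p)$. The main point is that the moments of high order nevertheless isolate the lowest term, and force it to be a polynomial on the lines parallel to $p$.

\section{Moments Along a Pencil of Lines}\label{s2}

This section gives a meaning to \eqref{mom} on rough domains and proves the key result, Proposition \ref{key}. For smooth convex domains the preliminaries reduce to Fubini's theorem and the change of variables \eqref{jac}. For sets of finite perimeter, the Gauss--Green formula and the coarea inequality we refer to \cite{F}. We write $dA$ for area measure on $\C$.

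A bounded open set $U\subset\C$ whose boundary has finite length has finite perimeter. By $\int_{\p U}$ we mean integration over its oriented reduced boundary, so that Green's formula holds. Cauchy's theorem $\int_{\p U}h\,d\tau=0$ remains true for $h\in C(\overline U)$ holomorphic in $U$. Indeed, cover $\p U$ by finitely many discs of radius at most $\varepsilon$ and total circumference bounded independently of $\varepsilon$, and remove their closures from $U$. Cauchy's theorem holds on the resulting sets $U_\varepsilon$. Their perimeters are bounded and $1_{U_\varepsilon}\to1_U$ in $L^1$, so the measures $d\tau|_{\p U_\varepsilon}$ converge weakly to $d\tau|_{\p U}$.

Let $D$ be bounded and balanced, and let $p\ne0$. We call $(D,p)$ \emph{admissible} if $N$ is continuous and every two-dimensional complex subspace $V\ni p$ has the following property. There is a set $Z\subset V\setminus\{p\}$, the union of $\{0\}$ and finitely many complex lines through $0$, such that $N|_V$ is locally Lipschitz off $Z$ and
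\begin{equation}\label{adm}
|\nabla (N|_V)(z)|\le C|z|/\operatorname{dist}(z,Z)\quad\text{almost everywhere.}
\end{equation}
In particular, $\p D=\{N=1\}$.

\begin{lemma}\label{ladm}
In Theorems \ref{main} and \ref{bal} the pair $(D,p)$ is admissible. In Theorem \ref{main}(b), $N$ is smooth near $\C p\setminus\{0\}$.
\end{lemma}

\begin{proof}
For Theorem \ref{bal} take $Z=\{0\}$. Let $D$ be complete Reinhardt. Then $N$ is upper semicontinuous, homogeneous, and nondecreasing in each $|z_j|$. For $z'$ near $z$ we have $|z_j'|\ge(1-\varepsilon)|z_j|$ for all $j$, hence $N(z')\ge(1-\varepsilon)N(z)$. Thus $N$ is continuous.

Let $J$ be the set of $j$ with $z_j\not\equiv0$ on $V$, and put $Z=\bigcup_{j\in J}V\cap\{z_j=0\}$. On $V\setminus Z$ we have $N(z)\le N(z')\max_{j\in J}|z_j/z_j'|$. This gives the Lipschitz property and \eqref{adm}. In case (a), $p\notin Z$.

In case (b), let $\nu$ be the outer normal at $z\in\p D\cap\C p$. Rotation invariance gives $\nu_j=0$ whenever $z_j=0$. The convex set $\{w:|w_j|\le|z_j|\text{ for all }j\}$ lies in $\overline D$, so $\operatorname{Re}\langle z,\nu\rangle\ge\sum|z_j||\nu_j|>0$. By the implicit function theorem and homogeneity, $N$ is smooth, with bounded gradient, in a conical neighborhood of $\C p\setminus\{0\}$. We may therefore omit the line $\C p$ from $Z$.
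\end{proof}

For the rest of the section $(D,p)$ is admissible and $f\in C(\p D)$. Given $q\notin\C p$, put
\[
\rho(\eta)=N(\eta p+q),\qquad \eta\in\C.
\]
Then $\rho$ is comparable to $1+|\eta|$. By \eqref{adm}, $\nabla\rho$ is locally integrable, and bounded near infinity. Hence
\begin{equation}\label{int}
\int_\C(1+|\nabla\rho|)\,\rho^{-3}\,dA<\infty.
\end{equation}
As in \cite{GS}, we turn integrals over slices into an integral over the boundary.

\begin{lemma}\label{slice}
For almost every $a\in\C$, the set $\p D_{q-ap}$ has finite length. If $k\ge3$ and $\chi$ is bounded and continuous, then
\begin{multline}\label{fub}
\int_\C\chi(a)\mu_k(q-ap)\,dA(a)\\
=\int_\C\oint_{|w|=1/\rho(\eta)}f\big(w(\eta p+q)\big)\,\chi\Big(\frac1w-\eta\Big)\big(1-w\,\p_{\bar\eta}(\rho^2)\big)\,w^k\,dw\,dA(\eta),
\end{multline}
and both sides converge absolutely.
\end{lemma}

\begin{proof}
Let $V$ be spanned by $p$ and $q$. The set $\Sigma=\p D\cap V$ is the radial graph of $1/N$ over the unit sphere of $V$. By \eqref{adm} it has finite three-dimensional measure, and it is locally a Lipschitz hypersurface outside finitely many circles which miss $p$. So $|z-p|^{-2}$ is integrable on $\Sigma$. Apply the coarea inequality to the projection of $\Sigma\setminus\{p\}$ from $p$ to $\mathbb P^1$. If $\Lambda(a)$ is the length of $\Sigma\cap(p+\C(q-ap))$, we get
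\[
\int_\C\Lambda(a)(1+|a|)^{-4}\,dA(a)<\infty.
\]
This proves the first assertion. Since $\int_{\p D_{q-ap}}|w|^k|dw|\le C(1+|a|)^{-k-1}\Lambda(a)$, the left side of \eqref{fub} converges absolutely. So does the right side, by \eqref{int} and the bound $|w\,\p_{\bar\eta}(\rho^2)|\le|\nabla\rho|$.

Use the coordinates $(a,w)\mapsto p+w(q-ap)$ on $V\setminus\C p$. For smooth $h$ with compact support there, Green's formula on the slices and the Gauss--Green formula in $V$ give
\[
\int_\C\Big(\int_{\p D_{q-ap}}h\,dw\Big)dA(a)=\int_{D\cap V}dh\wedge dw\wedge dA(a)=\int_\Sigma h\,dw\wedge dA(a).
\]
By dominated convergence, the two outer terms are also equal for $h=f\chi(a)w^k$.

Now $p+w(q-ap)=w(\eta p+q)$, where $a=1/w-\eta$. In the coordinates $(\eta,w)$ the domain is $|w|<1/\rho(\eta)$. On $\Sigma$ we therefore have
\begin{equation}\label{jac}
\bar a=\rho^2w-\bar\eta,\qquad dw\wedge da\wedge d\bar a=\big(1-w\,\p_{\bar\eta}(\rho^2)\big)\,dw\wedge d\eta\wedge d\bar\eta,
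\end{equation}
and \eqref{fub} follows.
\end{proof}

The homogeneous components of $f$ are
\[
f_j(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)e^{-ij\theta}\,d\theta,\qquad j\in\mathbb Z,\ z\in\p D.
\]

\begin{proposition}\label{key}
Let $m\ge0$. Assume that $f$ satisfies $(M_p)$ and that $f_j=0$ for all $j<m$. Put $G(z)=N(z)^mf_m(z/N(z))$ for $z\neq0$, so that $G(\lambda z)=\lambda^mG(z)$ for $\lambda\in\C\setminus\{0\}$. Then, for every $q\notin\C p$, the function $g(\eta)=G(\eta p+q)$ is a polynomial in $\eta,\bar\eta$ of degree at most $m$.
\end{proposition}

\begin{proof}
Since $G$ is continuous, it is enough to consider almost every $q$. By Fubini's theorem we may then assume that, for infinitely many $k\ge3$, we have $\mu_k(q-ap)=0$ for almost every $a$. Below, $l=k+m+1$ runs through the corresponding values.

\emph{Step 1: a Fourier transform.} For fixed $\eta$, the function $w^{-m}f(w(\eta p+q))$ extends holomorphically from the circle $|w|=1/\rho$ to the disc, with value $g(\eta)$ at $0$. Let $H(w,\eta)$ be this extension multiplied by $1-w\,\p_{\bar\eta}(\rho^2)$. For almost every $\eta$ it is holomorphic in $|w|<1/\rho$, and
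\[
H(0,\eta)=g(\eta),\qquad |H(w,\eta)|\le B(\eta):=\|f\|_\infty\,\rho^m(1+|\nabla\rho|).
\]
For $\xi\ne0$ apply \eqref{fub} to $\chi(a)=e^{\xi a-\bar\xi\bar a}$. By \eqref{jac}, on $\Sigma$ this equals $e^{\bar\xi\bar\eta-\xi\eta}\exp(\xi/w-\bar\xi\rho^2w)$. Substituting $w=\xi/\zeta$ and dividing by $2\pi i\,\xi^l/l!$, we obtain
\begin{equation}\label{zero}
\int_\C e^{\bar\xi\bar\eta-\xi\eta}\,S_l(\xi,\eta)\,dA(\eta)=0,
\end{equation}
where
\begin{equation}\label{S}
S_l(\xi,\eta)=\frac{l!}{2\pi i}\oint_{|\zeta|=T}H\Big(\frac\xi\zeta,\eta\Big)\exp\Big(\zeta-\frac{|\xi|^2\rho^2}{\zeta}\Big)\frac{d\zeta}{\zeta^{l+1}}.
\end{equation}
Any radius $T\ge|\xi|\rho$ may be used. (For constant $H$ this is Schl\"afli's integral for the Bessel function $J_l$, up to normalization.) The choice $T=|\xi|\rho$ gives
\begin{equation}\label{crude}
|S_l|\le l!\,(|\xi|\rho)^{-l}B.
\end{equation}

\emph{Step 2: the limit as $l\to\infty$.} We have
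\begin{equation}\label{stir}
\frac{l!}{2\pi i}\oint e^\zeta\frac{d\zeta}{\zeta^{l+1}}=1,\qquad \frac{l!}{l^l}\int_0^{2\pi}e^{l\cos\theta}\,d\theta\le C,
\end{equation}
the second by Stirling's formula. Fix $\xi$ and $\eta$, and for large $l$ take $T=l$. On this circle, $H(\xi/\zeta,\eta)\exp(-|\xi|^2\rho^2/\zeta)=g(\eta)+O(1/l)$. Hence
\begin{equation}\label{lim}
S_l(\xi,\eta)\longrightarrow g(\eta).
\end{equation}

\emph{Step 3: a uniform bound.} We claim that, for $\xi$ in a compact subset of $\C\setminus\{0\}$ and $0\le j\le l$,
\begin{equation}\label{unif}
|\nabla_\xi^jS_l(\xi,\eta)|\le C_jB(\eta),
\end{equation}
with $C_j$ independent of $l$ and $\eta$. At a given point $(\xi,\eta)$ define $u>0$ by $u(l+u)=|\xi|^2\rho^2$, and take $T=l+u>|\xi|\rho$. We differentiate \eqref{S} with this contour held fixed. For $\zeta=Te^{i\theta}$ the exponent is $(l+u)e^{i\theta}-ue^{-i\theta}$, whose real part is $l\cos\theta$. Since $\rho^2/T=u/|\xi|^2$, each derivative of the exponential costs at most a factor $C(1+u)$.

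The function $\xi'\mapsto H(\xi'/\zeta,\eta)$ is holomorphic and bounded by $B$ in the disc $|\xi'|<T/\rho$. The distance from $\xi$ to the boundary of this disc is
\[
|\xi|\big(\sqrt{1+l/u}-1\big)\ge|\xi|\big(\sqrt{1+1/u}-1\big)\ge\frac{|\xi|}{1+2u}.
\]
By Cauchy's estimates, each derivative of this factor also costs at most $C(1+u)$. As $T^{-l}=l^{-l}(1+u/l)^{-l}$, \eqref{stir} gives
\[
|\nabla_\xi^jS_l|\le C_jB\,(1+u)^j(1+u/l)^{-l}.
\]
For $l\ge j\ge1$ we have $(1+u/l)^l\ge(1+u/j)^j\ge j^{-j}(1+u)^j$. This proves \eqref{unif}, the case $j=0$ being immediate.

\emph{Step 4: conclusion.} For $\psi\in C_c^\infty(\C\setminus\{0\})$ put
\[
\widehat\psi(\eta)=\int e^{\bar\xi\bar\eta-\xi\eta}\psi(\xi)\,dA(\xi),\qquad
I_l(\eta)=\int e^{\bar\xi\bar\eta-\xi\eta}\psi(\xi)S_l(\xi,\eta)\,dA(\xi).
\]
By \eqref{zero}, $\int I_l\,dA=0$; the exchange of integrals is justified by \eqref{crude} and \eqref{int}. By \eqref{lim} and \eqref{unif}, $I_l\to g\widehat\psi$ almost everywhere. Integrating by parts $m+3$ times and using \eqref{unif}, we find
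\[
|I_l(\eta)|\le CB(\eta)(1+|\eta|)^{-m-3}.
\]
The right side is independent of $l$, and integrable by \eqref{int}. Therefore $\int g\widehat\psi\,dA=0$.

Since $|g|\le\|f\|_\infty\rho^m$, the function $g$ is a tempered distribution, and we have shown that its Fourier transform is supported at the origin. So $g$ is a polynomial, of degree at most $m$ by the same bound.
\end{proof}

For smooth data this already gives a two-point theorem on balanced domains. For $\B^2$, with extension along the lines through $p$ in place of $(M_p)$ and $f\in C^\infty(\p\B^2)$, it is due to Globevnik \cite{G1}.

\begin{proposition}\label{two}
Assume that $N$ and $f$ are smooth near $\p D\cap\C p$, that $f_j=0$ for all $j<0$, and that $f$ satisfies $(M_p)$. Then $f$ extends to a function continuous on $\overline D$ and holomorphic in $D$.
\end{proposition}

\begin{proof}
We show by induction on $m\ge0$ that $f_m$ is the restriction of a holomorphic homogeneous polynomial of degree $m$. Subtracting a holomorphic polynomial from $f$ preserves the hypotheses, so we may assume $f_j=0$ for $j<m$. Let $q$ range over a linear hyperplane complementary to $\C p$. By Proposition \ref{key},
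\[
G(\eta p+q)=\sum_{i+j\le m}c_{ij}(q)\,\eta^i\bar\eta^j,\qquad q\neq0.
\]
By interpolation, each $c_{ij}(q)$ is a fixed linear combination of the values $G(\eta_sp+q)$ at finitely many nonzero nodes $\eta_s$. As $G$ is smooth near $\C p\setminus\{0\}$, the $c_{ij}$ extend smoothly across $q=0$. Hence $G$ extends smoothly across the origin.

We finish as in the usual proof of Forelli's theorem. The identity $G(\lambda z)=\lambda^mG(z)$ for $\lambda>0$ shows that $G$ equals the term of degree $m$ in its Taylor series. For $|\lambda|=1$ it shows that this term is holomorphic. This completes the induction.

The Fej\'er means of $\sum f_j$ are thus holomorphic polynomials. They converge to $f$ uniformly on $\p D$, and by the maximum principle they converge uniformly on $\overline D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Consider a torus $\{|z_1|=r_1,\dots,|z_n|=r_n\}\subset\p D$ with all $r_j>0$. Each of its coordinate circles bounds a disc in $\overline D$, to which $f$ extends holomorphically. So the Fourier series of $f$ on the torus contains only monomials $z^\alpha$ with all $\alpha_j\ge0$. These tori are dense in $\p D$, hence $f_j=0$ for $j<0$. Case (b) now follows from Lemma \ref{ladm} and Proposition \ref{two}.

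In case (a), rescale the coordinates so that $p=(1,\dots,1)$. We use the induction and the Fej\'er means from the proof of Proposition \ref{two}. Thus we assume $f_j=0$ for $j<m$, and must show that the function $G$ of Proposition \ref{key} is a holomorphic polynomial. By the preceding paragraph, on $(\C\setminus\{0\})^n$ we have
\[
G(z)=\Phi\big(z;|z_1|^2,\dots,|z_n|^2\big),\qquad\Phi(x;t)=\sum_{\alpha\geq0,\ |\alpha|=m}c_\alpha(t)\,x^\alpha,
\]
where the $c_\alpha$ are continuous on $(0,\infty)^n$ and homogeneous of degree zero.

Proposition \ref{key} gives $(\sum_j\p_{\bar z_j})^{m+1}G=0$ in the sense of distributions. With $t_j=|z_j|^2$ we have
\[
\p_{\bar z_j}\big(c(t)z^\alpha\big)=z_j\,(\p_{t_j}c)(t)\,z^\alpha .
\]
Hence $(\sum_j\p_{\bar z_j})^{m+1}G=\sum_\beta d_\beta(t)z^\beta$, where the distributions $d_\beta$ are the coefficients of $(\sum_jx_j\p_{t_j})^{m+1}\Phi$ as a polynomial in $x$. Distinct monomials transform by distinct characters of the torus, so every $d_\beta$ vanishes. Therefore
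\[
\Big(\sum_jx_j\p_{t_j}\Big)^{m+1}\Phi(x;\cdot)=0\qquad\text{for every fixed }x\in\C^n.
\]
Take $x,t\in(0,\infty)^n$. Since $\Phi$ is continuous, $s\mapsto\Phi(x;t+sx)$ is a polynomial on $[0,\infty)$. By homogeneity,
\[
\Phi(x;t+sx)=\Phi(x;x+t/s)\longrightarrow\Phi(x;x)\qquad(s\to\infty).
\]
The polynomial is thus constant, and $\Phi(x;t)=\Phi(x;x)$ does not depend on $t$. This holds for all $x\in(0,\infty)^n$, so each $c_\alpha$ is constant.
\end{proof}

We next show that the hypotheses cannot be weakened. The example in (ii) is modelled on Globevnik's function $z^{s+2}/\bar z$ from \cite{G1}.

\begin{proposition}\label{sharp}
Let $D$ be a bounded strictly convex Reinhardt domain with smooth boundary. In each of the following cases there is a function $f$ on $\p D$, with the stated properties, that extends in each variable separately but does not extend holomorphically to $D$.
\begin{itemize}
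\item[(i)] For $p=0$: $f$ is a polynomial in $z,\bar z$ and extends along all lines through $p$.
\item[(ii)] For $p_1\cdots p_n=0$ and any integer $s\geq 0$: $f$ is of class $C^s$ and extends along all lines through $p$.
\item[(iii)] For any $p$ and any finite set $K$ of nonnegative integers: $f$ is smooth and $\mu_k\equiv0$ for $k\in K$. On the sphere, $f$ can be a polynomial in $z,\bar z$.
\end{itemize}
\end{proposition}

\begin{proof}
A function that agrees on each torus in $\p D$ with some holomorphic polynomial extends in each variable separately. If it extends to $D$, the coefficients of these polynomials are the same on all tori with positive radii.

(i) Take $f=|z_1|^2$.

(ii) Say $p_n=0$. Put $f=0$ where $z_n=0$, and elsewhere
\[
f=z_1z_n^{s+2}\,\frac{\bar z_1-\bar p_1}{\bar z_n}=z_n^{s+3}\,\frac{|z_1|^2-\bar p_1z_1}{|z_n|^2}.
\]
On each line through $p$ this is a constant multiple of $z_1z_n^{s+2}$. The coefficient $|z_1/z_n|^2$ of $z_n^{s+3}$ depends on the torus.

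(iii) Let $\mathcal P$ be the algebra of polynomials in $z$ whose coefficients are smooth functions of $|z_1|^2,\dots,|z_n|^2$. A smooth even function is a smooth function of the square of the variable \cite{W}, so $D$ has a defining function $r\in\mathcal P$. Put
\[
E=\sum_j(z_j-p_j)\p_{z_j},\qquad\delta=z_1\cdots z_n\,\overline Er,\qquad X=E-\frac{Er}{\overline Er}\,\overline E.
\]
The operators $\overline E$ and $z_1\cdots z_nE$ preserve $\mathcal P$, hence so does $\delta X$. It follows that $X(\delta^M\mathcal P)\subset\delta^{M-2}\mathcal P$ for $M\ge2$.

Where $\delta\ne0$, the field $X$ is tangent to $\p D$ and to each line $z=p+\tau v$, and $X\tau=\tau$. Thus, for $g\in\delta^3\mathcal P$,
\[
\big((X+k+1)g\big)\,\tau^k\,d\tau=d(\tau^{k+1}g)\quad\text{along }\p D_v;
\]
where $\delta=0$ both sides vanish. Let $h$ be a polynomial in the $z_j$ and $|z_j|^2$, and set
\[
f=\Big(\prod_{k\in K}(X+k+1)\Big)\big(\delta^{2|K|+1}h\big)\in\mathcal P.
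\]
The factors commute, so $\mu_k\equiv0$ for all $k\in K$.

Near a point of $\p D$ farthest from $p$ we have $\overline Er\neq0$, so there is $z^0\in\p D$ with $\delta(z^0)\ne0$. Let $\overline L$ be a tangential Cauchy--Riemann field that is nonzero at $z^0$. Then $h\mapsto\overline Lf$ is a differential operator with nonzero principal symbol at $z^0$. The differentials $dz_j$ and $d|z_j|^2$ span the complexified cotangent space there, so $h$ can have any prescribed finite jet at $z^0$. Hence $\overline Lf(z^0)\neq0$ for some $h$. On the sphere take $r=|z|^2-1$.
\end{proof}

\begin{remark}\label{unstable}
Invariance under rotations of $z_2,\dots,z_n$ alone is not enough. Let $|p_1|>1$, let $Q$ be the Taylor polynomial of degree $d$ of $1/(u-p_1)$ at $0$, and put $\Psi(u,z')=(p_1+1/Q(u),z')$. As $d\to\infty$, $\Psi$ tends to the identity near $\overline{\B^n}$. So $D=\Psi(\B^n)$ is strongly convex, real analytic, and as close to the ball as we wish. Define $f$ on $\p D$ by
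\[
f\circ\Psi=u^dz_2\,\overline{Q(u)(z_2-p_2)}.
\]
This is a polynomial in $u,z_2,|u|^2,|z_2|^2$, and $\Psi$ preserves coordinate slices, so $f$ extends in each variable separately. It extends along the lines through $p$, on which $Q(u)(z_2-p_2)=(z_2-p_2)/(z_1-p_1)$ is constant. It does not extend to $D$, because the mean of $f\circ\Psi$ over a torus is a fixed nonzero multiple of $|u|^{2d}|z_2|^2$.
\end{remark}

\section{Proof of Theorem \ref{bal}}

In view of Proposition \ref{two}, we only have to show that the components of negative degree vanish. We do this by examining their Taylor expansions along the $z_1$-axis, using the following lemma.

\begin{lemma}\label{ell}
Let $Q$ be a positive definite real quadratic form on $\C^{n-1}$. Let $P\ne0$ be a polynomial in $y,\bar y$, homogeneous over $\R$, which extends in each variable separately from the ellipsoid $\{Q=1\}$. Then $P$ contains a monomial $y^\alpha\bar y^\beta$ with $|\beta|\le|\alpha|$.
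\end{lemma}

\begin{proof}
By homogeneity, $P$ extends separately from every ellipsoid $\{Q=t\}$, $t>0$. Fix $j$, and let $\mathcal R_j$ be the ring of polynomials in $y,\bar y$ that do not involve $\bar y_j$. We first show that $P\in\mathcal R_j[Q]$.

Suppose that $\bar y_j^{\,2}$ occurs in $Q$. By division, $P=P'+P''\bar y_j$ with $P',P''\in\mathcal R_j[Q]$. The slices of the ellipsoids in the direction $y_j$ are non-circular ellipses, and on each of them $P'$ and $P''$ are polynomials in $y_j$. The function $\bar y_j$ does not extend meromorphically into such an ellipse, since its continuation branches at the foci. So $P''$ vanishes on every slice, and $P''=0$.

If $\bar y_j^{\,2}$ does not occur, then $Q=b|y_j-c|^2+Q_1$, where $b>0$ and $c,Q_1$ are polynomials in the other variables and their conjugates. Expand $P$ in the monomials $(y_j-c)^s(\bar y_j-\bar c)^t$. Extension from all circles centered at $c$ excludes the terms with $t>s$. Again $P\in\mathcal R_j[Q]$.

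Now write $Q=A+H+\overline A$, with $A$ holomorphic and $H$ Hermitian. As $H$ is positive definite, $H=\sum x_i\bar y_i$ with independent linear forms $x_i=x_i(y)$. Let $P_0$ be the part of $P$ of lowest degree in $\bar y$. We have $P=\sum_sB_s\,(H+\overline A)^s$ with $B_s\in\mathcal R_j$. The lowest part of the $s$-th term is the lowest part of $B_s$ times $H^s$. These products have different degrees in $\bar y_j$, so no sum of nonzero ones vanishes. Hence
\[
P_0\in\mathcal R_j[H]=\mathcal R_j[x_j\bar y_j].
\]
Thus every monomial $x^\alpha\bar y^\beta$ of $P_0$ has $\beta_j\le\alpha_j$. This holds for each $j$, so $|\beta|\le|\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bal}]
Write $z=(z_1,y)$, and rescale $z_1$ so that $(1,0)\in\p D$. Near this point, the part of $\p D$ where $z_1$ is real is a real analytic graph
\[
z_1=R(y)=1-Q(y)+O(|y|^3),
\]
with $Q$ positive definite. Suppose that $h=f_{-m}\not\equiv0$ for some $m\ge1$. The function $h$ is real analytic on the connected manifold $\p D$, and $h(e^{i\theta}z)=e^{-im\theta}h(z)$. The rotations of the graph fill an open subset of $\p D$, so
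\[
h(R(y),y)=P(y)+O(|y|^{d+1})
\]
for some nonzero polynomial $P$ in $y,\bar y$, homogeneous of degree $d$.

The rotations $z\mapsto e^{i\theta}z$ permute the lines parallel to each axis. By averaging, $\oint h\,z_j^k\,dz_j=0$ for all $k\ge0$ over the boundary of any smoothly bounded component of a slice in the direction $z_j$. We apply this to two families of slices.

First take the line $y=\varepsilon c$, with $c\in\C^{n-1}$ and $\varepsilon>0$ small. It meets $\p D$ in the curve $z_1=e^{i\theta}R(\varepsilon e^{-i\theta}c)$, on which
\[
\varepsilon^{-d}h=e^{-im\theta}P(e^{-i\theta}c)+O(\varepsilon).
\]
Letting $\varepsilon\to0$, we see that $e^{-im\theta}P(e^{-i\theta}c)$ has no negative frequencies, for any $c$. So every monomial $y^\alpha\bar y^\beta$ of $P$ satisfies
\begin{equation}\label{neg}
|\beta|\ge|\alpha|+m.
\end{equation}

Next take the hyperplane $z_1=1-\varepsilon^2$. After $y$ is replaced by $\varepsilon y$, its intersection with $\p D$ near $(1,0)$ converges smoothly to $\{Q=1\}$, and $\varepsilon^{-d}h$ converges to $P$. Hence all moments of $P$ vanish on the coordinate slices of this ellipsoid, that is, $P$ extends in each variable separately. Lemma \ref{ell} now contradicts \eqref{neg}.

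Therefore $f_j=0$ for all $j<0$, and Proposition \ref{two} applies.
\end{proof}

\begin{remark}
Real analyticity and the position of the $z_1$-axis were used only to exclude components of negative degree. We do not know whether Theorem \ref{bal} holds in arbitrary linear coordinates, or for data that are merely smooth.
\end{remark}

\end{document}
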